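# Totally real minimal tori in $\mathbb{CP}^2$ are of finite type: a proof by partial fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma and Ma proved that every totally real superconformal minimal torus in $\mathbb{CP}^2$ is of finite type. We give a one-page proof that uses no formal Killing fields, recursion or asymptotic analysis. Periodic parallel fields $X_j$ at distinct values $\nu_j$ of the spectral parameter must satisfy a linear relation $\sum X_j=0$, and then $\sum X_j/(\nu_j-\nu)$ is a rational Killing field. We also derive the Prym theta formulas for the torus, under the same nonsingularity hypothesis as Ma and Ma.

## 1. Introduction

The main theorem of Ma and Ma [MM, Theorem 4.1] says that every totally real superconformal minimal torus in $\mathbb{CP}^2$ has an adapted polynomial Killing field. Its metric is therefore a finite-gap solution of the Tzitzéica equation. When the spectral curve is nonsingular, they then express the torus by Prym theta functions, following Cherdantsev and Sharipov [CS, Sh].

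**Known proofs.** The standard method is due to Pinkall and Sterling [PS] and was developed in [FPPS, BFPP, BPW, Bu]. As McIntosh notes [Mc], the finite-gap property can be deduced from [BPW]. The method has four parts:

1. Construct a formal Laurent series solving the $z$-part of the Killing equation, by an infinite recursion.
2. Show that it also solves the $\bar z$-part.
3. Show that its coefficients satisfy an elliptic equation.
4. Use the finite-dimensionality of the kernel to truncate a combination of shifts of the series.

Ma and Ma import parts 1 and 2 from [FPPS] and part 4 from [BPW]. The later proofs I know, such as [HR, CT], follow the same plan. Wang [Wa] makes the recursion explicit for minimal Lagrangian surfaces.

A second method uses holonomy. It is due to Hitchin [Hi] for tori in $S^3$, and Bohle [Bo] used it for constrained Willmore tori. It requires an analysis of the holonomy as the spectral parameter tends to $0$ and $\infty$.

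**What is new.** We obtain a polynomial Killing field by a closed formula, equation (6), from finitely many parameter values on the unit circle. The formula is verified in one line. It removes parts 1, 2 and 4 of the first method and the asymptotic analysis of the second. The resulting proof, in §3, uses only linear algebra, integration of a flat connection, Parseval's identity and Liouville's theorem. It gives the full theorem, with no genericity assumption. I have not found this argument in the literature.

**Borrowed ideas.** Commuting holonomy and a parameter-independent elliptic equation are used by Hitchin [Hi]. The elliptic equation here is the Jacobi equation, as in [PS, BFPP]. Sums of squared eigenfunctions with simple poles are familiar from the Neumann system [Mo]. The symmetrisations in Step 4 are standard.

Section 4 derives the theta formulas, so that the explicit description of [MM] is covered too. Those formulas are not new, and §3 does not depend on them.

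## 2. Set-up and statement

Write $X^*$ for the conjugate transpose, and let $\epsilon=e^{2\pi i/3}$. For a smooth real function $\omega$ on $\mathbb C$, put
$$
H=\operatorname{diag}(0,1,-1),\qquad A=\tfrac12\omega_zH,\qquad
B=i\begin{pmatrix}0&0&e^{\omega/2}\\ e^{\omega/2}&0&0\\ 0&e^{-\omega}&0\end{pmatrix},
$$
$$
\theta_\nu=(A+\nu B)\,\mathrm dz-(A^*+\nu^{-1}B^*)\,\mathrm d\bar z\qquad(\nu\in\mathbb C^*).
$$
This is the family of connections in [MM]. The matrix $B$ has eigenvalues $i,i\epsilon,i\epsilon^2$, and
$$
B^3=-iI,\quad B_z=[A,B],\quad B_{\bar z}=[A^*,B],\quad [B,B^*]=(e^\omega-e^{-2\omega})H. \tag{1}
$$
Hence, for each $\nu$, flatness of $\theta_\nu$ is equivalent to the Tzitzéica equation
$$
\omega_{z\bar z}=e^{-2\omega}-e^{\omega}. \tag{2}
$$

**From a torus to (2).** We recall this classical reduction. Let $x:\mathbb C/\mathcal L\to\mathbb{CP}^2$ be a conformal, totally real, minimal immersion with metric $2e^\omega|\mathrm dz|^2$. Below, *periodic* means smooth and invariant under the lattice $\mathcal L$.

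The map $x$ has a horizontal lift $y:\mathbb C\to S^5$, unique up to a constant phase. The vectors $y,y_z,y_{\bar z}$ are Hermitian orthogonal, with $|y_z|^2=|y_{\bar z}|^2=e^\omega$. Minimality reads $y_{z\bar z}=-e^\omega y$. Differentiating these relations gives
$$
y_{zz}=\omega_zy_z+e^{-\omega}\psi\,y_{\bar z},\qquad \psi:=\langle y_{zz},y_{\bar z}\rangle,\qquad \psi_{\bar z}=0 .
$$
The function $\psi$ is periodic, hence constant. *Superconformal* means $\psi\ne0$, and we rescale $z$ so that $\psi=-1$. With $\nu_0=e^{i\pi/6}$, the unitary frame
$$
\big(y,\ -i\nu_0^{-1}e^{-\omega/2}y_z,\ -i\nu_0e^{-\omega/2}y_{\bar z}\big)
$$
has Maurer–Cartan form $\theta_{\nu_0}$. So $\omega$ is a periodic solution of (2).

**The grading.** Let $Q=\operatorname{diag}(1,\epsilon,\epsilon^2)$, and let $T$ be the permutation matrix exchanging $e_2$ and $e_3$. The automorphisms $X\mapsto QXQ^{-1}$ and $X\mapsto-TX^tT$ commute. They define a Lie algebra grading
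$$
\mathfrak{sl}_3(\mathbb C)=\bigoplus_{k\in\mathbb Z/6}\mathfrak g_k,\qquad
\mathfrak g_k=\{X: QXQ^{-1}=\epsilon^kX,\ -TX^tT=(-1)^kX\}.
$$
By inspection, $\mathfrak g_0=\mathbb CH$, $B\in\mathfrak g_1$, and $B^*,B^2\in\mathfrak g_{-1}$. The map $X\mapsto X^*$ sends $\mathfrak g_k$ to $\mathfrak g_{-k}$.

**Theorem 1.** *Let $\omega$ be a periodic real solution of (2). There are a positive integer $d\equiv1\pmod 6$ and periodic maps $\xi_k:\mathbb C\to\mathfrak g_k$, with $\xi_{-k}=-\xi_k^*$, such that $\xi=\sum_{|k|\le d}\nu^k\xi_k$ satisfies*
$$
\mathrm d\xi=[\xi,\theta_\nu],\qquad \xi_d=B,\qquad \xi_{d-1}=2A .
$$
*Hence every totally real superconformal minimal torus in $\mathbb{CP}^2$ is of finite type.*

Indeed, such a $\xi$ solves the autonomous system $\xi_z=[\xi,\tfrac12\xi_{d-1}+\nu\xi_d]$ and its conjugate, and $\theta_\nu$ is read off from its two top coefficients. This is the definition of finite type in [MM, §4].

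## 3. Proof of Theorem 1

On matrix-valued functions define the derivations
$$
D'X=X_z-[X,A],\qquad D''X=X_{\bar z}+[X,A^*].
$$
By (1), $D'B=[2A,B]$ and $D''B=0$. The Killing equation $\mathrm dX=[X,\theta_\nu]$ becomes
$$
D'X=\nu[X,B],\qquad [B^*,X]=\nu D''X. \tag{3}
$$

### Step 1. For each $\nu\in S^1$, (3) has a nonzero periodic traceless solution

Since $\theta_\nu$ is flat and skew-Hermitian, the system
$$
\mathrm dF=F\theta_\nu,\qquad F(0)=I \tag{4}
$$
has a unitary solution on $\mathbb C$. By uniqueness, $F(z+\gamma)=F(\gamma)F(z)$ for $\gamma\in\mathcal L$. So the $F(\gamma)$ are commuting unitary matrices, and they are diagonal in a common basis. Choose a nonzero traceless $C$ that is diagonal in this basis. Then $X=F^{-1}CF$ is periodic and solves (3).

### Step 2. All these solutions lie in one finite-dimensional space

From (3) and $D''B=0$ we get $D''D'X=\nu[D''X,B]$, that is,
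$$
D''D'X=[[B^*,X],B]. \tag{5}
$$
This elliptic equation does not contain $\nu$. Its space $E$ of periodic solutions is finite-dimensional.

To see this directly, pair (5) with $X$ in $L^2(\mathbb C/\mathcal L)$ and integrate by parts. This gives $\|D'X\|=\|[B^*,X]\|$, so $\|X_z\|\le \mathrm{const}\cdot\|X\|$ on $E$. By Parseval's identity, an element of $E$ vanishes if its Fourier coefficients vanish on a fixed, sufficiently large finite set.

### Step 3. Partial fractions

The circle is infinite, so the solutions from Step 1 are linearly dependent. Absorbing the coefficients of a relation, we obtain distinct $\nu_1,\dots,\nu_r$ and nonzero solutions $X_j$ of (3) at $\nu=\nu_j$ such that $X_1+\dots+X_r=0$. Put
$$
R(\nu)=\sum_{j=1}^r\frac{X_j}{\nu_j-\nu}. \tag{6}
$$
System (3) has the form $LX=\nu MX$, where the linear operators $LX=(D'X,[B^*,X])$ and $MX=([X,B],D''X)$ do not involve $\nu$. Since $LX_j=\nu_jMX_j$,
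$$
(L-\nu M)R=\sum_j\frac{(\nu_j-\nu)MX_j}{\nu_j-\nu}=M\sum_jX_j=0 .
$$
So $R$ solves (3) identically in $\nu$. It is nonzero because it has a pole at $\nu_1$. Thus $Y=R\prod_j(\nu_j-\nu)$ is a nonzero polynomial solution.

### Step 4. Normalisation

A Laurent polynomial $Y=\sum\nu^kY_k$ solves (3) exactly when
$$
D'Y_k=[Y_{k-1},B],\qquad D''Y_k=[B^*,Y_{k+1}]\qquad\text{for all }k. \tag{7}
$$
The following operations preserve the space of solutions with periodic traceless coefficients.

* **(a)** Multiply by a power of $\nu$.
* **(b)** Replace $Y$ by $Y^2-\frac13(\operatorname{tr}Y^2)I$. Indeed $\mathrm d(Y^2)=[Y^2,\theta_\nu]$, and so $\mathrm d\operatorname{tr}Y^2=0$.
* **(c)** Replace each $Y_k$ by its $\mathfrak g_k$-component. To check this, take $\mathfrak g_k$-components in (7).
* **(d)** Replace each $Y_k$ by $-Y_{-k}^*$. To check this, take adjoints in (7), using $(D'X)^*=D''(X^*)$.

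Let $Y_m\not\equiv0$ be the top coefficient of the solution from Step 3. By (7), $[Y_m,B]=0$ and $D''Y_m=0$. Since $B$ has distinct eigenvalues and $Y_m,B,B^2$ are traceless, the first equation gives $Y_m=aB+bB^2$ with periodic functions $a,b$. The second gives $a_{\bar z}=b_{\bar z}=0$, so $a$ and $b$ are constant.

If $a=0$, apply (b). The new top coefficient is $b^2B^4=-ib^2B\neq0$. So in either case we may scale to get $a=1$.

By (a), we may assume that only positive powers of $\nu$ occur and that the top degree $d$ is $1$ modulo $6$. Now apply (c), which turns the top coefficient into $B$. Add to the result its image under (d), which has only negative powers. The sum $\xi$ solves (3), with $\xi_k\in\mathfrak g_k$, $\xi_{-k}=-\xi_k^*$ and $\xi_d=B$.

Finally, (7) gives $[\xi_{d-1},B]=D'B=[2A,B]$. Both $\xi_{d-1}$ and $2A$ are multiples of $H$, and $[H,B]\ne0$. Hence $\xi_{d-1}=2A$. ∎

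**Remark.** Steps 1–3 use only that $\theta_\nu$ is periodic, flat, and of the form $(A+\nu B)\,\mathrm dz-(A^*+\nu^{-1}B^*)\,\mathrm d\bar z$. The identity $D''B=0$ is the coefficient of $\nu$ in the flatness equation. So every such family in $\mathfrak{sl}_n(\mathbb C)$, $n\ge2$, has a nonzero polynomial Killing field, not necessarily adapted, even when $B$ is not semisimple.

## 4. The Prym theta formulas

This section follows the Baker–Akhiezer method of [VN, CS, Sh]; see also [Kr, §2]. It includes proofs of the analytic properties it needs, which are stated without proof in [MM, §5]. We do not discuss the converse question of which spectral data occur.

Let $\xi$ be any field with the properties in Theorem 1, and let $F(z,\nu)$ solve (4) for $\nu\in\mathbb C^*$. Then $\xi(z)=F^{-1}\xi(0)F$, so $f(\nu,\mu)=\det(\mu I-\xi)$ is independent of $z$. As in [MM], **we assume in this section that the curve $\Sigma=\{f=0\}\subset\mathbb C^*\times\mathbb C$ is nonsingular.**

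**The curve.** The grading gives
$$
\xi(\epsilon\nu)=Q\xi(\nu)Q^{-1},\qquad \xi(-\nu)=-T\xi(\nu)^tT. \tag{8}
$$
Let $\Gamma$ be the compactified quotient of $\Sigma$ by $\nu\mapsto\epsilon\nu$. It is a triple cover of the sphere with coordinate $\lambda=\nu^3$.

At $\nu=\infty$, the three branches $\mu\sim i\epsilon^k\nu^d$ are permuted cyclically. They give a single point $P_\infty$, so $\Gamma$ is connected. We use the coordinate $1/\nu$ on the branch $\mu\sim i\nu^d$. Likewise there is one point $P_0$ over $\lambda=0$, with coordinate $\nu$ and $\mu\sim i\nu^{-d}$.

The form $\mathrm d\nu/(\nu f_\mu)$ has divisor $(2d-1)(P_0+P_\infty)$, so $\Gamma$ has genus $2d$. The involution $\sigma(\lambda,\mu)=(-\lambda,-\mu)$ fixes exactly $P_0$ and $P_\infty$, and acts near them by $\nu\mapsto-\nu$.

**Theta functions.** Choose a canonical homology basis with $\sigma a_j=-a_{j+d}$ and $\sigma b_j=-b_{j+d}$ for $1\le j\le d$ [Fay, Ch. 5]. Normalise the holomorphic differentials by $\oint_{a_j}\varpi_k=2\pi i\delta_{jk}$. Put
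$$
u_j=\varpi_j+\varpi_{j+d},\qquad \tau_{jk}=\oint_{b_j}u_k,\qquad \mathcal A(P)=\int_{P_\infty}^P(u_1,\dots,u_d),
$$
$$
\eta(\zeta)=\sum_{N\in\mathbb Z^d}\exp\big(\tfrac12N^t\tau N+N^t\zeta\big).
$$

Let $\Omega_\infty$ and $\Omega_0$ be the differentials with zero $a$-periods whose only principal parts are $\mathrm d\nu$ at $P_\infty$ and $\mathrm d(1/\nu)$ at $P_0$, respectively. They are odd under $\sigma$, so their $b$-period vectors have the form $(U,U)$ and $(V,V)$ with $U,V\in\mathbb C^d$. Fix their integrals $I_\infty,I_0$ and a constant $c$ by the first two of the following expansions at $P_\infty$:
$$
I_\infty=\nu+O(\nu^{-1}),\qquad I_0=c\nu^{-1}+O(\nu^{-3}),\qquad \mathcal A=-2U\nu^{-1}+O(\nu^{-3}). \tag{9}
$$
The third follows from Riemann's bilinear relations.

We use the classical Prym analogue of Riemann's theorem. Here $K$ is the canonical class.

> **Fay's theorem** [Fay, Corollary 5.6]. There is a divisor class $\kappa$ with $\kappa+\sigma\kappa=K+P_0+P_\infty$ such that, for each $\zeta\in\mathbb C^d$, the function $\eta(\mathcal A(P)-\zeta)$ either vanishes identically or has zero divisor in the class $\kappa+(\zeta,\zeta)$. The vector $(\zeta,\zeta)\in\mathbb C^{2d}$ is read in $\operatorname{Jac}\Gamma$.

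**Theorem 2.** *There is $\zeta_0\in\mathbb C^d$ such that, with $\zeta(z)=\zeta_0-izU-i\bar zV$, the function $\eta(\zeta(z))$ never vanishes and*
$$
e^\omega=2\,\partial_z\partial_{\bar z}\log\eta(\zeta(z))+c .
$$
*For a suitable choice of the origin $z=0$, the torus is congruent to*
$$
[\,r_1\phi(z,P_1):r_2\phi(z,P_2):r_3\phi(z,P_3)\,],
$$
*where $P_1,P_2,P_3$ are the points over $\lambda=\nu_0^3$ and*
$$
\phi(z,P)=\frac{\eta(\mathcal A(P)-\zeta(z))\,\eta(\zeta_0)}{\eta(\mathcal A(P)-\zeta_0)\,\eta(\zeta(z))}\;e^{izI_\infty(P)+i\bar zI_0(P)} . \tag{10}
$$
*The constants $r_j>0$ are given by $r_j^2=(\lambda\alpha/\mathrm d\lambda)(P_j)$. Here $\mathcal D_0$ is the zero divisor of $\eta(\mathcal A-\zeta_0)$, and $\alpha$ is the differential with divisor $\mathcal D_0+\sigma\mathcal D_0-P_0-P_\infty$ and residue $1$ at $P_0$.*

**Proof.**

**(i) The divisor.** Fix $z$. Since $\mathrm df\neq0$ on $\Sigma$, the adjugate of $\mu I-\xi$ has rank one there. Locally it equals $vw$, where the column $v$ and the row $w$ are nonvanishing holomorphic eigenvectors. The eigenprojection is $\Pi=vw/f_\mu$.

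By (8), the zeros of the first component $w_1$ define a divisor $\mathcal D_z$ on $\Gamma\setminus\{P_0,P_\infty\}$, and the zeros of $v_1$ define $\sigma\mathcal D_z$. At $P_\infty$ and $P_0$, $\Pi$ tends to an eigenprojection of $B$ or $B^*$, so $\Pi_{11}\to\frac13$. The form $\Pi_{11}\,\mathrm d\lambda/\lambda$ therefore has residue $1$ at $P_0$ and divisor $\mathcal D_z+\sigma\mathcal D_z-P_0-P_\infty$. Hence
$$
\mathcal D_z+\sigma\mathcal D_z\sim K+P_0+P_\infty. \tag{11}
$$

Moreover, $\mathcal D_z$ is the only effective divisor in its class. To see this, let $h$ be meromorphic on $\Gamma$ with $(h)\ge-\mathcal D_z$. Then $h\,\Pi e_1\,\mathrm d\nu=hw_1v\,\mathrm d\nu/f_\mu$ is holomorphic on $\Sigma$. So the sum over the three sheets, $s(\nu)=\sum h\,\Pi e_1$, is holomorphic on $\mathbb C^*$. It is bounded at $0$ and $\infty$, hence constant. By (8), $s=Qs$, so $s=s_1e_1$. Applying $\Pi$ gives $h\,\Pi e_1=s_1\Pi e_1$, so $h$ is constant.

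**(ii) The Baker–Akhiezer function.** We may take $w(z)=w(0)F(z,\nu)$. Define $\phi=w_1(z)/w_1(0)$; we shall prove that it is given by (10). Since $F(z,\epsilon\nu)=QF(z,\nu)Q^{-1}$, it is a meromorphic function on $\Gamma\setminus\{P_0,P_\infty\}$, with divisor $\mathcal D_z-\mathcal D_0$. From (4), (1) and $Ae_1=A^*e_1=0$,
$$
\partial_z\log\phi=\nu\frac{(wB)_1}{w_1},\qquad
\partial_{\bar z}\log\phi=-\frac{(wB^*)_1}{\nu w_1},\qquad
\phi_{z\bar z}=-e^\omega\phi. \tag{12}
$$

Near $P_\infty$, the row $w/w_1$ is holomorphic, and $\mu=i\nu^d+O(\nu^{d-2})$ because $\mu$ is odd in $\nu$. Since $\xi_d=B$ and $\xi_{d-1}e_1=0$, the first component of $w\xi=\mu w$ gives $(wB)_1/w_1=i+O(\nu^{-2})$, locally uniformly in $z$. Integrate (12) from $z=0$, and argue in the same way at $P_0$. This gives
$$
\phi=e^{i\nu z}\big(1+O(\nu^{-1})\big)\ \text{ at }P_\infty,\qquad
\phi=e^{i\bar z/\nu}\big(1+O(\nu)\big)\ \text{ at }P_0. \tag{13}
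$$

**(iii) Linear motion.** In our homology basis, $\operatorname{Jac}\Gamma$ is a product of two real tori, on which $\sigma(p,q)=(-q,-p)$. So the kernel of $1+\sigma$ is connected and consists of the classes $(\zeta,\zeta)$. By (11), $[\mathcal D_0]=\kappa+(\zeta_0,\zeta_0)$ for some $\zeta_0$.

By (13), $\phi\,e^{-izI_\infty-i\bar zI_0}$ is a multivalued meromorphic function on $\Gamma$ with divisor $\mathcal D_z-\mathcal D_0$. Its multipliers are $1$ along the $a$-cycles and $e^{-izU_j-i\bar zV_j}$ along $b_j$ and $b_{j+d}$. Abel's theorem for such functions gives
$$
[\mathcal D_z]=\kappa+(\zeta(z),\zeta(z)).
$$

**(iv) Nonvanishing.** We claim that if $\eta(\zeta)=0$, then the class $\kappa+(\zeta,\zeta)-P_\infty$ is effective. When $\eta(\mathcal A-\zeta)\not\equiv0$, this follows from Fay's theorem, because $\eta$ is even and $\mathcal A(P_\infty)=0$. Effective classes form a closed set, so it suffices to show that such $\zeta$ are dense in $\{\eta=0\}$.

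Suppose instead that $\eta(\zeta-\mathcal A)\equiv0$ for all $\zeta$ in a nonempty open subset of $\{\eta=0\}$. Fix one such $\zeta$. Iterating, we get
$$
\eta\big(\zeta-\mathcal A(p_1)-\dots-\mathcal A(p_d)\big)=0
$$
for all $p_1,\dots,p_d$ near $P_\infty$. These arguments cover a nonempty open subset of $\mathbb C^d$, because the $u_j$ are linearly independent. This contradicts $\eta\not\equiv0$ and proves the claim.

By (i), $\mathcal D_z$ is the only effective divisor in its class, and it does not contain $P_\infty$. Hence $\eta(\zeta(z))\ne0$, and $\eta(\mathcal A-\zeta(z))$ has zero divisor exactly $\mathcal D_z$.

**(v) The formulas.** The right side of (10) is single-valued, by the quasi-periodicity of $\eta$. By (iv) and (13), its quotient by $\phi$ is holomorphic on $\Gamma$ and equals $1$ at $P_\infty$. This proves (10).

Write $\phi=e^{i\nu z}(1+\chi\nu^{-1}+\cdots)$ at $P_\infty$. The last equation of (12) gives $e^\omega=-i\chi_{\bar z}$. By (9) and (10),
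$$
\chi=2i\,\partial_z\log\eta(\zeta(z))+ic\bar z+(\text{a holomorphic function of }z).
$$
The formula for $e^\omega$ follows.

Finally, $\xi(0,\nu_0)$ is skew-Hermitian, with one-dimensional eigenspaces by (i). So there are three distinct points $P_j$ over $\nu_0^3$, and unit row eigenvectors $w^{(j)}(0)$ form a unitary matrix. The torus is congruent to $[F(z,\nu_0)e_1]$, and hence to
$$
[\,w_1^{(1)}(z):w_1^{(2)}(z):w_1^{(3)}(z)\,].
$$
No $w_1^{(j)}$ vanishes on an open set, because its two first derivatives are nonzero multiples of $w^{(j)}_2$ and $w^{(j)}_3$. We may therefore choose the origin and the phases so that every $r_j:=w_1^{(j)}(0)$ is positive. Then $w_1^{(j)}(z)=r_j\phi(z,P_j)$. At $z=0$ we have $r_j^2=\Pi_{11}(P_j)$, and $\alpha=\Pi_{11}\,\mathrm d\lambda/\lambda$ by (i). ∎
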